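\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\title{$k$-Colour Zig-Zag Numberlink on Rectangles:\\
A Finite Characterization, a Fixed-Parameter Algorithm,\\
and an Exponential Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zig-Zag Numberlink asks for vertex-disjoint paths that join $k$ given pairs of cells and cover an
$R\times C$ rectangle. Itai, Papadimitriou and Szwarcfiter solved the case $k=1$, and Zzyzek recently
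solved $k=2$. Adcock et al.\ proved the general problem NP-complete and asked whether it is
polynomial for every fixed $k$, and whether it is fixed-parameter tractable. We answer both
questions positively, for all rectangles and all positions of the endpoints. Every run of empty rows
or columns can be shortened to $2^{O(k)}$ lines without changing solvability, as long as its parity
is kept. This order is optimal, since a run of $2^{k-1}-1$ lines can be necessary. It follows that
for each $k$ a finite, computable catalogue characterizes the unsolvable instances. Solvability is
decided with $O(k\log k)$ arithmetic operations and a computation that depends on only $O(k^2)$ bits,
and a solution is constructed in time $f(k)+O(RC)$, where $f$ is doubly exponential. The proofs use
no computer search.
\end{abstract}

\section*{AI disclosure}
The proofs and the text of this paper were produced by Claude, an AI system. They have not been
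checked by a proof assistant.

\section{Introduction}

An instance of Zig-Zag Numberlink is an $R\times C$ rectangle of cells with $k$ pairs of endpoints
$s_i,t_i$, one pair for each colour. A solution joins every pair by a path, so that each cell lies on
exactly one path (Figure~\ref{fig:splash}). Adcock et al.~\cite{adcock15} proved that deciding
solvability is NP-complete. Their reduction uses many pairs, and they closed their paper with two
questions. Is the problem polynomial for every constant $k$? If so, is it fixed-parameter tractable,
that is, solvable in time $f(k)\,(RC)^{O(1)}$?

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.5cm,y=-0.5cm]
\foreach \x in {0,...,8} \draw[gray!50] (\x-0.5,0.5)--(\x-0.5,7.5);
\foreach \y in {0,...,7} \draw[gray!50] (-0.5,\y+0.5)--(7.5,\y+0.5);
\draw[green!50!black,line width=2pt] (0,1)--(7,1)--(7,7)--(0,7)--(0,5)--(5,5)--(5,3)--(0,3);
\draw[orange,line width=2pt] (0,2)--(6,2)--(6,6)--(1,6);
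\draw[blue,line width=2pt] (0,4)--(4,4);
\fill[green!50!black] (0,1) circle (4pt) (0,3) circle (4pt);
\fill[orange] (0,2) circle (4pt) (1,6) circle (4pt);
\fill[blue] (0,4) circle (4pt) (4,4) circle (4pt);
\end{tikzpicture}
\caption{A solved instance with three pairs. The last three columns contain no endpoint, but deleting
two of them makes the instance unsolvable (Section~\ref{sec:lower}).}
\label{fig:splash}
\end{figure}

Polynomial algorithms are known for $k\le2$. One pair is the Hamiltonian path problem of Itai,
Papadimitriou and Szwarcfiter~\cite{ips82}. For two pairs, Zzyzek~\cite{zzyzek26} characterized
solvability by a catalogue of forbidden patterns when $R,C\ge11$, and used dynamic programming on the
remaining rectangles. This decides an instance in time $O(R+C)$ and constructs a solution in time
$O((R+C)\,RC)$. The proof includes a computer check over about $2.8\times10^{10}$ instances, and the
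case of three or more pairs is left open.

We treat every $k$. A \emph{gap} is a maximal run of consecutive rows, or of consecutive columns,
without an endpoint. For $g\ge2$, the \emph{$g$-core} of an instance is obtained by shortening each
gap of more than $g$ lines to $g$ or $g-1$ lines, whichever keeps its parity.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\ge1$ and $g=2^{500k}$.
\begin{enumerate}
\item[(a)] An instance with $k$ pairs on any $R\times C$ rectangle is solvable if and only if its
  $g$-core is solvable.
\item[(b)] Solvability is decided by $O(k\log k)$ arithmetic operations on the input numbers and
  $2^{2^{O(k)}}$ further steps. A solvable instance is solved in time $2^{2^{O(k)}}+O(RC)$.
\item[(c)] For $k\ge3$, part (a) becomes false if $g$ is replaced by any integer with
  $2\le g<2^{k-1}-1$.
\end{enumerate}
\end{theorem}

The least $g$ for which (a) holds is therefore $2^{\Theta(k)}$. There are $2^{O(k^2)}$ cores, and the
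unsolvable ones form a complete catalogue of obstructions for $k$ pairs. For fixed $k$, the decision
takes a constant number of arithmetic operations and the construction is linear in the size of its
output. Both bounds improve asymptotically on those of~\cite{zzyzek26} already for $k=2$, although
the constants there are far smaller.

\paragraph{Contributions.}
\begin{itemize}
\item A fixed-parameter algorithm, and a kernel of $O(k^2)$ bits when sides and coordinates are
  written in binary (Section~\ref{sec:algorithm}).
\item A routing lemma that covers an empty band with paths joining its two sides in a prescribed way,
  for any number of paths (Section~\ref{sec:band}).
\item The upper bound $2^{O(k)}$ on the gaps that a solution needs (Section~\ref{sec:upper}), and a
  lower bound of the same order, adapted from a construction of Adler and Krause
  (Section~\ref{sec:lower}).
\end{itemize}

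\section{Definitions}\label{sec:defs}

The cell $(r,c)$ lies in row $r$ and column $c$, counted from $0$ at the top left. An \emph{edge}
joins two cells that share a side. The $2k$ endpoints are distinct, and $T$ denotes their set. A set
of edges is \emph{correct} at a cell if it has degree $1$ there when the cell is in $T$, and degree
$2$ otherwise.

\paragraph{Lines and gaps.}
As in~\cite{zzyzek26}, rows and columns are \emph{lines}, and a line without an endpoint is
\emph{free}. Gaps are nonempty, and each axis has at most $2k+1$ of them. Write $I'\preceq I$ if $I$
arises from $I'$ by adding an even number of free lines, possibly zero, to each gap. A solvable
instance $I$ is \emph{minimal} if no other instance $I'\preceq I$ is solvable.

\paragraph{Signs.}
Put $\sigma(r,c)=(-1)^{r+c}$, and let $\sigma(Z)$ be the sum of the signs in a set $Z$ of cells. The
two cells of an edge have opposite signs. So if an edge set is correct on $Z$, summing
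$\sigma(u)\deg(u)$ over $Z$ gives
\begin{equation}\label{eq:sign}
\sum_{\text{edges } uv,\ u\in Z,\ v\notin Z}\sigma(u)\;=\;2\sigma(Z)-\sigma(Z\cap T).
\end{equation}
Taking for $Z$ the whole rectangle $\Omega$, we see that a solvable instance satisfies the
\emph{parity condition} $\sigma(T)=2\sigma(\Omega)$. Changing a gap by an even number of lines
preserves this condition.

\paragraph{Cuts, words and flux.}
A \emph{cut} is the horizontal line between two consecutive rows, or the top or bottom side of the
rectangle. If there are $W$ columns, the \emph{word} of an edge set on a cut is $X\in\{0,1\}^W$,
where $X_c=1$ if an edge crosses the cut in column $c$. A word with $m$ ones has $m+1$ \emph{runs} of
zeros, some of which may be empty. Its \emph{type} is $(a,b)$ if it has $a$ ones in even columns and
$b$ in odd columns, and its \emph{flux} is $\phi(X)=a-b$. A word is \emph{alternating} if it contains
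neither $00$ nor $11$. The two alternating words have the extreme fluxes $\lceil W/2\rceil$ and
$-\lfloor W/2\rfloor$, and each is the only word with its flux.

\begin{lemma}[Flux]\label{lem:flux}
If an edge set is correct at all cells above a cut, its word on the cut has $|\phi|\le2k+2$. If the
parity condition holds and an edge set is correct outside a band of an even number of consecutive
free rows, then its words on the two sides of the band have equal flux.
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:sign} for the rectangle $Z$ above the cut, since $|\sigma(Z)|\le1$. For
the second, let $r$ be the first row of the band, and let $X$ and $Y$ be the upper and lower words.
Apply \eqref{eq:sign} above and below the band. The left sides are $(-1)^{r-1}\phi(X)$ and
$(-1)^r\phi(Y)$. The band has sign sum $0$, so the right sides add up to
$2\sigma(\Omega)-\sigma(T)=0$.
\end{proof}

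\paragraph{Layers and detours.}
A \emph{layer} is a pair of consecutive rows. Suppose a path uses the vertical edge of a layer in
column $c$, and columns $c+1,\dots,c+\ell$ of the layer are unused. A \emph{detour} replaces this edge
by the route that goes along one row to column $c+\ell$ and returns along the other. We say that the
edge \emph{absorbs} these columns. Detours to the left, and detours in a pair of columns, are defined
in the same way.

\section{Related work}\label{sec:related}

\paragraph{Numberlink and disjoint path covers.}
Besides \cite{ips82,zzyzek26}, covers by two paths have been studied on cylindrical and toroidal
grids by Park and Ihm~\cite{parkihm15}, and on rectangles with the endpoints on the border by
Keshavarz-Kohjerdi~\cite{kk24}. Our starting point is Zzyzek's band extension lemma, which says that
lengthening a gap by two lines preserves solvability. In~\cite{zzyzek26} the converse for long gaps
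comes from the catalogue for two pairs. We prove the converse directly, and obtain a catalogue from
it.

\paragraph{Disjoint paths.}
When cells may stay unused, the problem is fixed-parameter tractable in all graphs~\cite{rs95}. In
planar graphs, treewidth $2^{O(k)}$ guarantees a vertex whose deletion does not change the
answer~\cite{akklst17}, and Adler and Krause~\cite{ak10} showed that an exponential bound is needed.
There is an algorithm with running time $2^{O(k^2)}n^{O(1)}$ on $n$-vertex planar
graphs~\cite{lmpsz20}, but no polynomial kernel unless
$\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$~\cite{wz23}. These algorithms rely on rerouting
paths away from vertices, which the covering requirement forbids.

\paragraph{Transfer graphs and curves on surfaces.}
\DJ oki\'c, Doroslova\v{c}ki and Bodro\v{z}a-Panti\'c~\cite{ddb22} describe the components of the
transfer graph for $2$-factors in a strip by an invariant equivalent to our flux. In
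Section~\ref{sec:band} we must also prescribe which crossings are joined and exclude cycles. For this
we use the usual factorization of a non-crossing (Temperley--Lieb) diagram into caps and cups.
Lemma~\ref{lem:untangle} is a standard use of the change of coordinates
principle~\cite[Section~1.3]{fm12}, and a simple case of the untangling problem of Matou\v{s}ek,
Sedgwick, Tancer and Wagner~\cite{mstw13}.

\section{Overview of the approach}\label{sec:overview}

Band extension makes solvability monotone under $\preceq$. By Dickson's lemma~\cite{dickson13}, there
are then finitely many minimal instances for each $k$. That argument gives no bound on their size and
no way to find them. We bound their size in three steps.
\begin{enumerate}
\item \emph{Bands.} Apart from a rigid case, whatever a solution does in a band of free rows of
  width $W$ can be done in at most $2W^3$ rows. So it is enough to bound one side of a minimal
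  instance.
\item \emph{Sketches.} If both sides are long, we find a scale beyond which the gap lengths grow
  geometrically. We keep the solution inside boxes of that scale around the endpoints. Outside the
  boxes we keep only a drawing by disjoint curves.
\item \emph{Growing the boxes.} We shorten the long gaps one at a time and merge the boxes across
  them, covering the new cells by fixed patterns. Each of the $O(k)$ steps costs a constant factor.
  At the end only one band is uncovered. The parity condition gives its two sides equal flux, and
  the first step fills it.
\end{enumerate}
This yields Theorem~A in Section~\ref{sec:upper}, from which parts (a) and (b) of
Theorem~\ref{thm:main} follow. Part (c) follows from Theorem~B in Section~\ref{sec:lower}.

\section{The algorithm}\label{sec:algorithm}

\subsection{Reductions and band extension}

The construction in the next lemma is Zzyzek's~\cite{zzyzek26}. We include it to show that it works
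for any $k$ and that all insertions together take linear time.

\begin{lemma}[Band extension]\label{lem:extend}
If $I'\preceq I$ and $I$ has sides $R$ and $C$, then a solution of $I'$ can be turned into a solution
of $I$ in time $O(RC)$.
\end{lemma}
\begin{proof}
We insert a layer below a free row $r$. Let $X$ be the word on the cut below $r$, with $m$ ones. We
claim that some run of $X$ is empty or contains both cells of a solution edge of row $r$. Otherwise
$X$ has at least $m+1$ zeros. The cell of row $r$ above a zero has at most one vertical edge, so it
has a horizontal edge, and this edge leads to a cell above a one. But the $m$ cells above the ones
have at most one horizontal edge each. This proves the claim. Call such a run the \emph{pivot}.

Continue the $m$ crossing edges straight through the new layer. Let each absorb the neighbouring run
on the side away from the pivot. If the pivot is nonempty, its cells in the layer form a cycle with
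an edge directly below a solution edge of row $r$. Replace these two parallel edges by the two
vertical edges between them. The layer is now covered and the pairing is unchanged.

With the rows stored in a linked list, an insertion takes time proportional to the number of new
cells. Insert all missing rows, transpose, and insert all missing columns.
\end{proof}

Theorem~A states that every gap of a minimal instance has fewer than $g=2^{500k}$ lines. This implies
Theorem~\ref{thm:main}(a). Let $K$ be the $g$-core of $I$. Then $K\preceq I$, so $I$ is solvable if
$K$ is. Conversely, if $I$ is solvable, choose a minimal $I'\preceq I$. Its gaps have at most $g-1$
lines, so $I'\preceq K$ and $K$ is solvable.

\subsection{Pseudocode and complexity}

\begin{algorithm}[ht]
\caption{Decision and construction}\label{alg:solve}
\begin{algorithmic}[1]
\Require an instance $I$ with $k$ pairs, given by $R$, $C$ and the coordinates of the endpoints
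\Ensure a solution of $I$, or \textsc{None}
\State sort the coordinates on each axis and compute the gap lengths
\State $K\gets$ the $2^{500k}$-core of $I$
\State search all edge sets of $K$ for a solution
\If{there is none} \Return \textsc{None} \EndIf
\State \Return the solution, extended from $K$ to $I$ \Comment{Lemma~\ref{lem:extend}}
\end{algorithmic}
\end{algorithm}

Lines 1 and 2 of Algorithm~\ref{alg:solve} use $O(k\log k)$ arithmetic operations. The sides of $K$
are at most $2k+(2k+1)g=2^{O(k)}$. Hence $K$ is described by $O(k^2)$ bits, and line 3 takes
$2^{2^{O(k)}}$ steps. This decides $I$. The last line takes time $O(RC)$, which gives
Theorem~\ref{thm:main}(b).

\section{Routing through a band}\label{sec:band}

Write words $X$ and $Y$ of length $W$ on the top and bottom of a rectangle. A \emph{diagram} from $X$
to $Y$ is a perfect matching of their ones that can be drawn in the rectangle without crossings. Each
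matched pair is a \emph{top pair}, a \emph{bottom pair} or a \emph{through pair}, according to where
its two ones lie. A band \emph{realizes} the diagram if its cells are covered by disjoint paths, one
for each pair, that enter and leave the band at the ones of that pair. A band with no rows realizes
the diagram from $X$ to $X$ that has only through pairs.

\begin{lemma}[Routing]\label{lem:route}
If $\phi(X)=\phi(Y)$ and $X$ is not alternating, then every diagram from $X$ to $Y$ is realized by a
band of at most $W^3$ layers.
\end{lemma}
\begin{proof}
Table~\ref{tab:moves} gives three ways to cover a window of a layer. In each, the first and last
columns of the window contain a vertical edge. We complete the layer by leading all ones outside the
window straight down. These edges and the two outer vertical edges of the window each absorb the
zeros next to them on the side away from the window. So one layer performs any of the three
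substitutions, or by reflection its inverse, at any position in any word.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Move & Substitution & Paths in the window \\
\midrule
slide & $100\to001$ & $(0,0),(1,0),(1,1),(0,1),(0,2),(1,2)$ \\
slide & $110\to011$ & $(0,0),(1,0),(1,1)$ \ and \ $(0,1),(0,2),(1,2)$ \\
cap & $11\to00$ & $(0,0),(1,0),(1,1),(0,1)$ \\
\bottomrule
\end{tabular}
\caption{The moves. The inverse of a slide is also called a slide, and the inverse of a cap is a cup.}
\label{tab:moves}
\end{table}

A slide exchanges two different letters at distance two, whatever the letter between them, and it has
only through pairs. Put $W_0=\lceil W/2\rceil$ and $W_1=\lfloor W/2\rfloor$. Treating the even and odd
columns separately, we can turn a word of type $(a,b)$ into any other word of that type by at most
$a(W_0-a)+b(W_1-b)\le W^2/4$ slides. Hence at most $W^2/4+1$ layers suffice for each of the following
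operations.
\begin{itemize}
\item If $a,b\ge1$, join the $i$-th and $(i+1)$-st ones, for any $1\le i<a+b$. Take a word of length
  $W-2$ and type $(a-1,b-1)$, and insert $11$ at a place preceded by $i-1$ ones. Slide to the resulting
  word and apply a cap.
\item If $a<W_0$ and $b<W_1$, create two new ones, joined to each other and preceded by $i$ old ones,
  for any $0\le i\le a+b$. Take a word of length $W-2$ and type $(a,b)$, and insert $00$ at such a
  place. Slide to the resulting word and apply a cup.
\end{itemize}
After either operation the word contains $00$ or $11$, so it is again not alternating.

Let the current word have type $(a,b)$, and let the diagram still to be realized have $u$ top pairs
and $v$ bottom pairs. All moves preserve flux, so $Y$ has type $(a+v-u,\,b+v-u)$. We show how to
decrease $u+v$ when it is positive.

If $u>0$ and $a,b\ge1$, an innermost top pair consists of consecutive ones, and the first operation
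removes it. In every other case $v>0$ and the second operation is available. Indeed, if $u=0$, then
$v>0$ and the type of $Y$ shows that $a<W_0$ and $b<W_1$. If $u>0$ and $\min(a,b)=0$, the type of $Y$
shows that $v\ge u$. The current word then has no $11$, so it contains $00$, and again $a<W_0$ and
$b<W_1$.

In these cases choose a bottom pair that is not nested in another one. Create two new ones directly
after the top end of the nearest through pair on its left, or before all ones if there is no such
pair. Replace the bottom pair by two through pairs starting at the new ones. The remaining diagram is
non-crossing, and $v$ has decreased.

When $u=v=0$, the current word has the type of $Y$, and slides finish the band. Initially $u+v\le W$.
Since $W\ge2$, the number of layers is at most $W(W^2/4+1)+W^2/4\le W^3$.
\end{proof}

\begin{corollary}\label{cor:thin}
In a minimal instance with $C$ columns, every row gap has at most $2C^3+3$ rows.
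\end{corollary}
\begin{proof}
Fix a solution, and suppose a row gap has $\ell>2C^3+3$ rows. For $1\le i\le\ell$, let $X_i$ be the
word below its $i$-th row. By Lemma~\ref{lem:flux}, words whose indices have the same parity have the
same flux.

Suppose some $X_i$ is not alternating. Then no word with an index of that parity is alternating. The
first and last such cuts enclose a band that omits between one and three rows of the gap. The
solution realizes a diagram in this band. Replacing the band by the one from Lemma~\ref{lem:route}
shortens the gap by a positive even number of rows, contrary to minimality.

Now suppose all $X_i$ are alternating. If $C=1$, a path runs straight through the gap and two rows
can be deleted. If $C\ge2$, consecutive words differ. Otherwise a cell with no vertical edge would
have only horizontal neighbours with two vertical edges, and so would have degree $0$. Thus each cell
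in the second and third rows of the gap has exactly one vertical edge, and the horizontal edges of
each of these rows form its unique perfect matching. A path that enters these two rows in column $c$
leaves them on the other side in column $c$. They can be deleted, again contrary to minimality.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{theorem}[Theorem A, short gaps suffice]\label{thm:A}
Every gap of a minimal instance with $k$ pairs has fewer than $2^{500k}$ lines.
\end{theorem}

\subsection{Sketches}

We now regard cells as closed unit squares. All curves and homeomorphisms are piecewise linear. An
\emph{arc} in a surface is a simple curve that meets the boundary exactly in its two ends.

Fix pairwise disjoint rectangles of cells, called \emph{boxes}, that together contain all endpoints.
Let $\Sigma$ be the closure of the rest of $\Omega$, and assume it is connected. A \emph{sketch} is a
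family of $k$ disjoint simple curves in the interior of $\Omega$, joining the centres of $s_i$ and
$t_i$ for each $i$, that looks like a solution inside the boxes. This means that in the boxes the
curves visit every cell centre and follow the segments between centres of adjacent cells, and that
they cross the boundary of a box wherever they meet it. The crossing points are \emph{ports}. The
pieces of the curves in $\Sigma$ are the \emph{outer arcs}, and we require at least one of them.
Outer arcs need not follow the grid. Redrawing them disjointly with the same ends gives another
sketch.

In the next two lemmas, $\Sigma$ is any compact connected planar surface with $n\ge1$ disjoint arcs.

\begin{lemma}[Untangling]\label{lem:untangle}
Let $\beta$ be an arc between two different components of $\partial\Sigma$ that shares no end with
the $n$ arcs. The arcs can be redrawn, disjointly and with the same ends, so that each misses $\beta$
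or meets it in a single crossing.
\end{lemma}
\begin{proof}
Form a graph whose vertices are the regions into which the arcs divide $\Sigma$, with one edge across
each arc. It is connected. A shortest path between the regions containing the ends of $\beta$ gives an
arc $\beta'$, with the same ends as $\beta$, that crosses each of the $n$ arcs at most once. Cutting
$\Sigma$ along $\beta'$ or along $\beta$ gives connected planar surfaces with equally many boundary
components. By the classification of surfaces, the identity on $\partial\Sigma$ and a homeomorphism
$\beta'\to\beta$ fixing the ends extend to a homeomorphism between these surfaces. Regluing gives a
homeomorphism of $\Sigma$ that fixes $\partial\Sigma$ and maps $\beta'$ to $\beta$. Apply it to the
$n$ arcs.
\end{proof}

Let $D\subset\Sigma$ be a disc that meets $\partial\Sigma$ in a single interval $J$, whose ends are
not ends of arcs. Call the rest of $\partial D$ the \emph{exit}. A \emph{pattern} in $D$ is a family
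of disjoint arcs of $D$. It has one arc from each arc end on $J$ to the exit, and at most one further
arc, the \emph{hairpin}, which has both ends on the exit.

\begin{lemma}[Grafting]\label{lem:graft}
For any pattern in $D$, the $n$ arcs can be redrawn, disjointly and with the same ends, so that they
meet $D$ exactly in the pattern. They then have $n$ or $n+1$ pieces outside $D$.
\end{lemma}
\begin{proof}
In a thin neighbourhood $D_0$ of $J$, the arcs run straight from $J$ to the opposite side. There is a
homeomorphism of $\Sigma$ that fixes $\partial\Sigma$, expands $D_0$ to $D$, and takes these pieces
to the arcs of the pattern that start on $J$. Apply it. If there is a hairpin, it bounds, together
with an interval of the exit, a disc that meets no arc. The part of $\Sigma$ outside $D$ is connected.
Follow a simple curve in it from this interval until it first meets an arc. Pull a narrow finger of
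that arc back along the curve, and lay its tip along the hairpin. This splits one outside piece into
two.
\end{proof}

\subsection{Growing the boxes}

We use two patterns that follow the grid and cover all cells of $D$. Grafting either of them lets us
add $D$ to the boxes, and $\Sigma$ stays connected. In every application the enlarged boxes are again
disjoint rectangles. Both lemmas also hold after rotation or reflection.

\begin{lemma}[Adding a line]\label{lem:line}
Consider a sketch with $n$ outer arcs. Let $D\subset\Sigma$ be a rectangle of height one that meets
$\partial\Sigma$ exactly in its lower side and in those of its two ends that lie on $\partial\Omega$.
Let $X$ be the word of the ports on its lower side. If an end of $D$ is not on $\partial\Omega$, or if
$X$ is not alternating, then $D$ can be added to the boxes, leaving at most $n+1$ outer arcs.
\end{lemma}
\begin{proof}
Choose a run of $X$ as pivot. In the first case take the run at an end that is not on
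$\partial\Omega$. In the second take a run whose length is not $1$. Each port enters $D$, moves
through the neighbouring run on the side away from the pivot, and leaves upwards. If the pivot is
nonempty, cover it by a straight hairpin. In the first case the hairpin enters from above and leaves
through the end of $D$. In the second it enters and leaves from above. Apply Lemma~\ref{lem:graft}.
\end{proof}

\begin{lemma}[Adding a bridge]\label{lem:bridge}
Consider a sketch with $n$ outer arcs. Let $D\subset\Sigma$ be a rectangle with $h$ rows and at least
$4h+n+2$ columns. Suppose that $D\cap\partial\Sigma$ consists of
\begin{enumerate}
\item[(i)] the left and right sides of $D$, which lie on different components of $\partial\Sigma$, or
\item[(ii)] the left, right and lower sides of $D$, where the lower side lies on $\partial\Omega$.
\end{enumerate}
Then $D$ can be added to the boxes, leaving at most $2n+1$ outer arcs.
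\end{lemma}
\begin{proof}
Let $\beta$ be the lower side of $D$. In case (ii) put $c=0$. In case (i), Lemma~\ref{lem:untangle}
lets us assume that the outer arcs cross $\beta$ in $c\le n$ points, which we may slide along $\beta$
to any positions. Cut $\Sigma$ along $\beta$. The surface stays connected and has at most $2n$ arcs.
In both cases $D$ now meets the boundary in one interval, and the exit is its upper side. By
Lemma~\ref{lem:graft} it suffices to give a pattern that covers $D$.

Let the left side have $m\le h$ ports. If $m>0$, lead them straight across the first two columns. Let
each absorb the rows between it and the next port below, or the lower side. On reaching the second
column, the highest port turns upwards and snakes through the remaining cells of these two columns to
the exit. The other $m-1$ ports continue in their rows. Repeating this brings all left ports to the
exit and covers exactly $2m$ columns. Treat the right side in the same way.

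At least $n+2$ columns remain. Use the first $c$ of them for vertical paths from the crossings on
$\beta$ to the exit. At least two columns are left. The hairpin goes down the first of them and snakes
up through the others, row by row.
\end{proof}

\subsection{Choosing the scale}

Let $I$ be a minimal instance, and put
\[
N=2^{52k},\qquad \Lambda=2^{158k}>2N^3+2 .
\]
Suppose that all gaps on one axis, say the columns, are shorter than $\Lambda$. Then
$C\le(4k+1)\Lambda\le2^{161k}$. By Corollary~\ref{cor:thin}, every row gap has at most
$2\cdot2^{483k}+3<2^{500k}$ rows, and Theorem~A holds. So we assume that $I$ has both a row gap and a
column gap with at least $\Lambda$ lines, and derive a contradiction.

Call this row gap $G$ and this column gap $\gamma_{q+1}$. List the other gaps as
$\gamma_1,\dots,\gamma_q$, with lengths $\ell_1\le\dots\le\ell_q$. Here $q\le4k$. Let $\ell_{q+1}$ be
the length of $\gamma_{q+1}$.

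\paragraph{Stages and events.}
At \emph{stage} $i$, for $0\le i\le q+1$, the gaps $\gamma_1,\dots,\gamma_i$ are \emph{closed} and the
others are \emph{open}. Removing the lines of the open gaps leaves disjoint rectangles, the
\emph{blocks}. Each block that contains an endpoint gets one box. It is the smallest rectangle in the
block that contains its endpoints and touches every side of $\Omega$ that the block touches.

Closing a gap unites the blocks that face each other across it. If the gap lies at the border, it
extends the adjacent blocks to the border. The boxes change only through the following \emph{events},
at most one in each new block.
\begin{itemize}
\item A \emph{join}. Both old blocks have a box, and these are replaced by their bounding rectangle.
\item An \emph{attachment}. There is just one old box, and the new block touches the side of $\Omega$
  that lies beyond the gap. The box is stretched to that side.
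\end{itemize}
The events do not depend on the lengths of the gaps. There are at most $2k-1$ joins. The box of an
endpoint only grows, and it touches at most three sides of $\Omega$ because $G$ stays open. So there
are at most $6k$ attachments. Let $w_i$ be $i$ plus the number of events up to stage $i$. Then
$w_0=0$ and $w_{q+1}\le12k$.

\paragraph{The starting stage.}
In the instance $I$ at stage $i$, let $S_i$ be the number of rows plus the number of columns that
belong to no open gap. Let $H_i$ be the sum of the heights and widths of all boxes, and put
$Q_i=4k+S_i+H_i$. The height and width of one box add up to at most $S_i$. Since $S_0\le4k$, we have
$Q_0\le8k+8k^2\le16^k$.

Let $j\le q$ be the largest index with $Q_j\le16^{w_j}Q_0$. It exists because $0$ is such an index.
For $j\le i\le q+1$ define
\[
U_i=7^{\,w_i-w_j}\,Q_j,\qquad\text{so that}\qquad U_i\le16^{w_i}Q_0\le N .
\]

\begin{lemma}\label{lem:scale}
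For $j<i\le q+1$ we have $\ell_i\ge U_i$.
\end{lemma}
\begin{proof}
For $i=q+1$ this follows from $\Lambda\ge N$. Let $i\le q$. Put $d=i-j$, let $e$ be the number of
events between stages $j$ and $i$, and put $\delta=d+e=w_i-w_j$. The gaps are sorted, so
$S_i\le S_j+d\ell_i$. Each event creates one box, so $H_i\le H_j+eS_i$. Therefore
\[
Q_i\le(1+e)(Q_j+d\ell_i)\le2^{\delta}(Q_j+\ell_i).
\]
By the choice of $j$ we have $Q_i>16^{w_i}Q_0\ge16^{\delta}Q_j$. Hence
$\ell_i>(8^\delta-1)Q_j\ge7^\delta Q_j$.
\end{proof}

\subsection{Closing the gaps}

\begin{lemma}\label{lem:close}
For $j\le i\le q+1$ there is an instance $I_i\preceq I$, differing from $I$ only in the lengths of
$\gamma_{j+1},\dots,\gamma_i$, with the following properties at stage $i$. At most $U_i$ lines belong
to no open gap, and the boxes have a sketch with at most $U_i$ outer arcs. For $i>j$, the gap
$\gamma_i$ of $I_i$ has at least $2Q_j$ lines.
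\end{lemma}
\begin{proof}
Take $I_j=I$. At stage $j$ both $G$ and $\gamma_{q+1}$ are open. So no box touches two opposite sides
of $\Omega$, and $\Sigma$ is connected. Any solution of $I$ is a sketch. It has an outer arc because it
covers $G$. It has at most $2H_j$ ports, and thus at most $H_j\le U_j$ outer arcs.

Now let $i>j$. Write $U=U_{i-1}$, and let $e$ be the number of events caused by closing $\gamma_i$, so
that $U_i=7^{e+1}U$. Give $\gamma_i$ the length $2\cdot7^eU$ or $2\cdot7^eU+1$, whichever has the
parity of $\ell_i$. This is at least $2Q_j$, and it is at most $\ell_i$ by Lemma~\ref{lem:scale}. Call
the resulting instance $I_i$. At stage $i$ it has at most $U+2\cdot7^eU+1\le U_i$ lines outside the
open gaps. No box of stage $i-1$ contains a cell of $\gamma_i$, so compressing this gap linearly
carries the sketch from $I_{i-1}$ to $I_i$.

It remains to carry out the $e$ events. We describe this for a column gap $\gamma_i$. A row gap occurs
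only for $i\le q$, when both $G$ and $\gamma_{q+1}$ are open, and the transposed argument applies. We
show that after $t$ events there are at most $7^tU$ outer arcs. Suppose this holds for some $t<e$. The
next event takes place inside one block of stage $i$, which has at most $U$ rows and is separated from
the other blocks by open gaps.

For a join, first extend the two boxes upwards and downwards until both have the rows of their
bounding rectangle. Lemma~\ref{lem:line} applies to each added row. Its end facing $\gamma_i$ is not on
$\partial\Omega$. Its outer long side is not on $\partial\Omega$ either, since if the block touches the
top or bottom of $\Omega$ then both boxes already do. At most $2U$ rows are added. Let $D$ be the
rectangle between the two extended boxes. For an attachment, let $D$ be the rectangle between the box
and the side it has to reach. In both cases there are now $n\le3\cdot7^tU$ outer arcs, and $D$ has
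$h\le U$ rows. It spans $\gamma_i$, so its width is at least
\[
2\cdot7^eU\ge14\cdot7^tU\ge4h+n+2 .
\]

The block cannot touch both the top and the bottom of $\Omega$, because $G$ is open. If it touches one
of them, so does $D$, and case (ii) of Lemma~\ref{lem:bridge} holds up to reflection. Suppose it
touches neither. Then $i\le q$, because at stage $q+1$ the only blocks are the parts above and below
$G$. So $\gamma_{q+1}$ is open, and the block misses the left or the right side of $\Omega$, say the
right. Then the right side of $D$ lies on a box that touches no side of $\Omega$. The boundary of this
box is a whole component of $\partial\Sigma$, and case (i) holds.

Lemma~\ref{lem:bridge} now produces exactly the box required by the event, with at most
$2n+1\le7^{t+1}U$ outer arcs. After all events there are at most $7^eU\le U_i$ outer arcs.
\end{proof}

\begin{proof}[Proof of Theorem A]
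Consider $I_{q+1}$ and its sketch. All column gaps are closed, so the width $W$ of this instance
satisfies
\[
4k+5<2Q_j\le W\le U_{q+1}\le N .
\]
Any row next to $G$ contains an endpoint. Hence the boxes are the entire parts of the rectangle above
and below $G$, one of which may be absent.

By Lemma~\ref{lem:flux}, the word of the ports on the upper side of $G$ has
$|\phi|\le2k+2<(W-1)/2$, so it is not alternating. Use Lemma~\ref{lem:line} to add the first row of $G$
to the boxes. If an odd number of rows remains, add the second row in the same way. Now $\Sigma$ is a
band with an even number of free rows. Let $X$ and $Y$ be the words on its two sides. The word $X$ is
again not alternating. The parity condition holds for $I$ and therefore for $I_{q+1}$, so
$\phi(X)=\phi(Y)$ by Lemma~\ref{lem:flux}.

The outer arcs form a diagram from $X$ to $Y$. Replace $\Sigma$ by a band from Lemma~\ref{lem:route}
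that realizes it. The result is a solution of an instance in which $G$ has kept its parity and has
between $1$ and $2N^3+2<\Lambda$ rows. This instance is strictly below $I$ in the order $\preceq$,
which contradicts the minimality of $I$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{theorem}[Theorem B, long gaps are needed]\label{thm:B}
For every $k\ge3$ there is a solvable instance with $k$ pairs and a gap of $2^{k-1}-1$ columns that
becomes unsolvable when two of these columns are deleted.
\end{theorem}

If $2\le g<2^{k-1}-1$, the $g$-core of this instance is at or below the shortened instance in the order
$\preceq$. By Lemma~\ref{lem:extend} it is unsolvable, which proves Theorem~\ref{thm:main}(c).

The arrangement of the endpoints and the doubling of the paths are due to Adler and Krause~\cite{ak10}.
They attach nested edges outside a grid to limit how many paths can pass around an endpoint. We get
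the same limits from the distances between the endpoints and the border.

\begin{proof}
Here we number the rows $1,\dots,2^k-1$ and the columns $0,\dots,2^k-1$. Put
\[
s_v=(2^v,0)\quad(0\le v\le k-1),\qquad t_v=(3\cdot2^v,\,2^v-1)\quad(0\le v\le k-2),
\]
and $t_{k-1}=(2^{k-1},2^{k-1})$. Figure~\ref{fig:splash} shows the case $k=3$. The last $2^{k-1}-1$
columns form a gap. For $v\le k-2$, let $L_v$ be the set of cells to the left of $t_v$ in its row. Let
$L_{k-1}$ be the set of cells to the right of $t_{k-1}$ in its row. Then $|L_v|=2^v-1$ for all $v$.

\paragraph{The paths fill the sets $L_v$.}
We claim that, whatever the length of the last gap, any disjoint paths $P_0,\dots,P_{k-1}$ joining the
pairs together use at least $2^v-1$ cells of each $L_v$. For $v=k-1$ this shows that the shortened
instance is unsolvable.

Prolong $P_v$ from the centre of $s_v$ horizontally to a point $x_v$ on the left side of $\Omega$. Let
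the \emph{slit} $\lambda_v$ be the horizontal segment from the centre of $t_v$ to a point $y_v$ on the
left side of $\Omega$, or on the right side if $v=k-1$. It passes through the cells of $L_v$. Going
round the border from the top left corner, first downwards, we meet these points in the order
\[
x_0,\ x_1,\ y_0,\ x_2,\ y_1,\ \dots,\ x_{k-1},\ y_{k-2},\ y_{k-1}.
\]
Let $\Delta_v$ be the disc obtained by cutting $\Omega$ along $\lambda_0,\dots,\lambda_{v-1}$. We prove
by induction that $P_0,\dots,P_{v-1}$ fill $L_0,\dots,L_{v-1}$ and are cut into $2^v-1$ arcs of
$\Delta_v$, each separating $x_v$ from $y_v$. For $v=0$ there is nothing to prove.

Assume this for $v$. The path $P_v$ avoids the earlier slits and all these arcs. So every arc separates
$t_v$ from $y_v$, and must contain a cell of $L_v$. This proves the claim for $v$. If $v\le k-2$, there
are as many arcs as cells of $L_v$. So each arc contains exactly one of these cells and passes through
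it vertically. Cutting along $\lambda_v$ splits every arc into two and makes $P_v$ an arc. Each of the
resulting $2^{v+1}-1$ arcs has one end before $x_{v+1}$. Its other end is on $\lambda_v$, between
$x_{v+1}$ and $y_{v+1}$. This completes the induction.

\paragraph{The instance is solvable.}
Let $r_v$ be the row of $t_v$. For each $v$ and $1\le i<2^v$, draw a vertical segment from row $r_v-i$
to row $r_v+i$ through the cell of $L_v$ at distance $i$ from $t_v$. Every row now has exactly two
cells that are endpoints or ends of vertical segments. Join them horizontally. The remaining cells of
the row are interior cells of vertical segments, so this edge set is correct everywhere.

A vertical segment joins row $r$ to row $2^k-r$, or to row $6\cdot2^v-r$ where $2^{v+1}<r<2^{v+2}$.
Both maps preserve the largest power of two dividing $r$. The only endpoints in rows for which this
power is $2^v$ are $s_v$ and $t_v$. Hence the path starting at $s_v$ ends at $t_v$. By the claim, these
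$k$ paths contain every cell of every $L_v$, and so every vertical segment. A cycle would have to
contain a vertical segment, so there is none, and the paths cover the rectangle.
\end{proof}

\section{Discussion}

Zig-Zag Numberlink on rectangles is fixed-parameter tractable in the number of pairs, and the length
beyond which only the parity of a gap matters is $2^{\Theta(k)}$. We have not determined the base of
this exponential, and we made no effort to reduce the constant $500$. Our catalogue is computable but
far too large to list, so a short list of patterns for three pairs, like the one in~\cite{zzyzek26} for
two, is still missing. The running time is doubly exponential in $k$. By Theorem~B, shortening all
gaps to a common bound and then searching exhaustively cannot avoid this. Whether there is an algorithm
with running time $2^{k^{O(1)}}+O(RC)$ remains open.

\end{document}
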